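\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Inv}{\mathcal{I}}
\newcommand{\Mult}{\mathcal{M}}
\newcommand{\tO}{\widetilde O}

\title{Worst-Case to Average-Case Reductions for\\ Approximate Inversion and Gaussian Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask how inaccurate an average-case algorithm for linear algebra over $\F_q$ can be while still implying a fast worst-case algorithm. Zamir recently proved that exactly inverting an $\eps$ fraction of all invertible matrices is as hard as worst-case matrix multiplication.

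Our main result reaches the same conclusion from an algorithm that may never output a correct inverse. It suffices to get a $1/q+\eps$ fraction of the \emph{entries} right on average, which is the optimal threshold. The reduction is unconditional and uniform, works over every finite field, and makes $O\bigl(\log q/(\eps\log(1+q\eps))\bigr)$ calls, all in the dimension of the input. This count is independent of the dimension and matches the capacity of the corresponding noisy channel up to a constant factor. Applying the reduction recursively, we also correct errors of linear \emph{rank}, and obtain an unconditional worst-case to average-case reduction for LU factorization. Finally, for linear systems, rank and determinant, where the known reductions need cryptographic assumptions, we give unconditional reductions whose cost is amortized over polynomially many instances.
\end{abstract}

\section{Introduction}

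An algorithm that multiplies $n\times n$ matrices in time $O(n^\tau)$, with $\tau>2$, yields algorithms of the same exponent for inversion, LU factorization, linear systems, rank and determinant~\cite{Str69,BH74,IMH82}. A worst-case to average-case reduction for one of these problems shows that uniformly random inputs are no easier than arbitrary ones. Its strength is measured by how much error it tolerates and by how many calls it makes.

For multiplication over finite fields, both questions have been studied in depth. Blum, Luby and Rubinfeld~\cite{BLR93} corrected algorithms that are right on most inputs, and later work handled any positive fraction of inputs~\cite{AGGS22,HS23}. Gola, Shinkar and Singh~\cite{GSS24} turned to algorithms that get only some entries of the product right. Hirahara and Shimizu~\cite{HS25a,HS25b} reached the optimal agreement $1/q+\eps$ over prime fields; see also~\cite{SS25}. Couteau, Melissaris and Sajith~\cite{CMS26} recently used random low-rank updates to bring the overhead down to $\tO(\eps^{-2})$ over every finite field. They also turn approximate solvers for linear systems into exact solvers for almost all matrices.

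Less is known about reaching the worst case for the other problems. The first reductions, by Vaikuntanathan and Zamir~\cite{VZ26} and Hhan and Lee~\cite{HL26}, assume pseudorandom trapdoored matrices. Zamir~\cite{Zam26} removed this assumption for inversion. He showed that a time-$T$ algorithm that inverts an $\eps$ fraction of the invertible matrices gives worst-case multiplication in time $\tO(T(2n)/\eps)$. His reduction tests each candidate inverse and discards it unless it is entirely correct. It therefore does not apply to an algorithm that always errs on $1\%$ of the entries.

We extend Zamir's theorem to the optimal entrywise threshold and to errors of linear rank, and we obtain unconditional reductions for several further problems.

\subsection{Approximate matrix inversion at the optimal threshold}

We let the average-case algorithm abstain on an entry by writing $\bot$. For $\rho,\eps>0$, call a randomized algorithm $\Inv$ a \emph{$(\rho,\eps)$-inverter} in dimension $n$ if, for uniform $Y\in\GL_n(\F_q)$ and a uniform position $(i,j)$,
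\[
\Pr[\Inv(Y)_{ij}\ne\bot]\le\rho
\qquad\text{and}\qquad
\Pr\bigl[\Inv(Y)_{ij}=(Y^{-1})_{ij}\bigr]\ge\frac\rho q+\eps .
\]
Thus $\eps$ is the advantage over blind guessing. The basic case $\rho=1$ says that a $1/q+\eps$ fraction of the entries is correct in expectation. The errors may depend on $Y$ and on each other in any way. Define
\[
\kappa=\kappa_q(\rho,\eps)=\frac{\ln q}{\eps\,\ln(1+q\eps/\rho)} .
\]

\begin{theorem}[Worst-case multiplication from approximate average-case inversion]\label{thm:main}
Let $\Inv$ be a $(\rho,\eps)$-inverter in dimension $n$ over a finite field $\F_q$, and let $K\ge\kappa_q(\rho,\eps)$ be given. Then the product of any two matrices in $\F_q^{n\times n}$ can be computed with probability at least $2/3$ using
\[
O(K)\ \text{calls to }\Inv
\qquad\text{and}\qquad
\tO(Kn^2)\ \text{additional operations}.
\]
The reduction is uniform, and the hidden constants are absolute.
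\end{theorem}

The threshold cannot be lowered, since a random output has agreement $1/q$. For $\rho=1$ we have $\kappa\le\eps^{-2}$ over every field, and $\kappa\le2/\eps$ once $q\ge\eps^{-2}$. An algorithm that is exactly right on an $\eps$ fraction of inputs gives $\kappa\le4/\eps$ (Corollary~\ref{cor:reliable}). Hence Theorem~\ref{thm:main} contains the main theorem of~\cite{Zam26}, with $T(n)$ in place of $T(2n)$. Proposition~\ref{prop:tight} gives a precise sense in which $\Omega(\kappa)$ calls are needed.

The same bound holds for an approximate multiplication algorithm (Proposition~\ref{prop:mult}). This removes the logarithmic factors from the $\tO(\eps^{-2})$ overhead of~\cite{CMS26} on the oracle's running time, and saves up to a further factor of order $1/\eps$ over large fields.

\subsection{Errors of linear rank and LU factorization}

An error of rank one can already corrupt every entry of a matrix, so rank gives a second notion of an approximate inverse. Our next theorem corrects such errors up to a constant fraction of the dimension. It also covers Gaussian elimination. By an \emph{LU factorization} of $Y$ we mean any expression $Y=\Pi LU\Pi'$, where $\Pi,\Pi'$ are permutation matrices, $L$ is lower triangular and $U$ is upper triangular.

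\begin{theorem}[Rank errors and LU factorization]\label{thm:recursive}
For all $\tau>2$ and $\eps>0$ there is $\sigma>0$ such that the following holds over every finite field. Suppose that an algorithm running in time $O(m^\tau)$, for all sufficiently large $m$ and with probability at least $\eps$ over a uniform $Y\in\GL_m(\F_q)$, either
\begin{enumerate}[label=(\roman*),topsep=3pt,itemsep=2pt]
\item outputs a matrix $J$ with $\rank(J-Y^{-1})\le\sigma m$, or
\item outputs an LU factorization of $Y$.
\end{enumerate}
Then worst-case multiplication, inversion and LU factorization in dimension $n$ can be performed with high probability in time $\tO(n^\tau)$.
\end{theorem}

To our knowledge, part (ii) is the first unconditional worst-case to average-case reduction for LU factorization. Its proof uses the precise call count of Theorem~\ref{thm:main}. With a quadratic dependence on the advantage, the recursion would not close.

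\subsection{Amortized reductions for linear systems, rank and determinant}

An unconditional reduction for linear systems is posed as an open problem in both~\cite{Zam26} and~\cite{CMS26}, and the former also asks about rank and determinant. We do not settle these questions for a single instance. We answer their amortized versions, at the success thresholds that~\cite{Zam26} obtains for rank and exact determinant under the trapdoor assumption.

\begin{theorem}[Unconditional reductions for batches]\label{thm:batch}
Fix $\F_q$ and constants $\eps,b>0$ and $\theta>1/(4b+4)$. Let $\mathcal A$ run in nondecreasing time $T(n)$, and suppose that one of the following holds for all sufficiently large $n$.
\begin{enumerate}[label=(\roman*),topsep=3pt,itemsep=2pt]
\item On uniform $(Y,y)\in\GL_n(\F_q)\times\F_q^n$, the output of $\mathcal A$ agrees with $Y^{-1}y$ on an expected fraction at least $1/q+\eps$ of the coordinates.
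\item On a uniform matrix, $\mathcal A$ decides invertibility, or computes the rank, with success probability at least $\eps$ above that of the best constant answer.
\item We have $q>2$, and $\mathcal A$ computes the determinant of a uniform invertible matrix with probability at least $1/\ell+\eps$, where $\ell$ is the least prime factor of $q-1$.
\end{enumerate}
Then any $\lceil n^b\rceil$ instances in dimension $n$ of, respectively, solving an invertible system, computing the rank, or computing the determinant can all be solved with high probability in time $\tO(T(2n)+n^{2+\theta})$ per instance.
\end{theorem}

The instances in a batch need not be related. The term $n^{2+\theta}$ approaches $n^2$ as $b$ grows. For every $b>0$ it can be taken polynomially below the current bound $n^{9/4+o(1)}$ for one matrix product~\cite{Ope26,ABZ26}. For comparison, batching independent products does not lower the exponent of bilinear algorithms~\cite{Sch81}.

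\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.45\linewidth}>{\raggedright\arraybackslash}p{0.48\linewidth}@{}}
\toprule
Guarantee on random inputs & Worst-case conclusion\\
\midrule
Exact inverse with probability $\eps$~\cite{Zam26} & Multiplication in time $\tO(T(2n)/\eps)$\\
\midrule
$1/q+\eps$ of the entries of the inverse & Multiplication, $O(\kappa)$ calls in dimension $n$\\
$1/q+\eps$ of the entries of the product & Multiplication, $O(\kappa)$ calls in dimension $n$\\
Inverse up to rank $\sigma n$, with probability $\eps$ & Multiplication and inversion, same exponent\\
LU factorization with probability $\eps$ & Multiplication and LU, same exponent\\
Linear system, rank or determinant & The same problem, amortized over a batch\\
\bottomrule
\end{tabular}
\caption{The previous unconditional reduction for inversion, followed by our results. All rows are unconditional.}
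\end{table}

\subsection{Organization}

Section~\ref{sec:inversion} proves Theorem~\ref{thm:main}, its analogue for multiplication, and the matching bound on the number of calls. Section~\ref{sec:recursive} proves Theorem~\ref{thm:recursive}, and Section~\ref{sec:batch} proves Theorem~\ref{thm:batch}. Section~\ref{sec:discussion} lists what remains open.

\paragraph{Conventions.}
Arithmetic, comparison and uniform sampling of field elements and of indices have unit cost. The notation $\tO$ hides factors polylogarithmic in $n$ and $K$. An algorithm obeys its time bound on every input, and its output on a singular matrix may be arbitrary.

We use two standard facts throughout. First, $\prod_{i\ge1}(1-q^{-i})\ge1/4$, so a uniform matrix of any shape has full rank with probability at least $1/4$. Second, Freivalds' test~\cite{Fre79} checks an identity between products of $O(1)$ matrices in time $O(tn^2)$, and accepts a false one with probability at most $2^{-t}$. In particular, success probability $2/3$ for multiplication becomes high probability after logarithmically many repetitions.

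\section{Unconditional reductions for approximate inversion}\label{sec:inversion}

The reduction has three layers, which we present from the strongest hypothesis to the weakest.

Section~\ref{sec:high} derives multiplication from an inverter that is exact on most inputs. Zamir~\cite{Zam26} does this with Schur complements in dimensions $n$ and $2n$. We use Hua's identity~\cite{Hua49}, which stays in one dimension.

Section~\ref{sec:code} obtains such an inverter from one that gets almost all entries right. Encoding the answer with an error-correcting code is the approach of Hirahara and Shimizu~\cite{HS25a} for multiplication, where it is enough to encode the two factors. Inversion is not bilinear, so we assemble the encoded inverse from the inverses of constantly many other matrices.

Section~\ref{sec:vote} raises any advantage to high agreement. Amplification by low-rank updates is due to~\cite{Zam26,CMS26}, and~\cite{CMS26} applies it to approximate answers for other problems. For inversion there is an obstacle. Passing from $(X+UV^\top)^{-1}$ back to $X^{-1}$, as in~\cite{Zam26}, can spread a single wrong entry over the whole matrix. We therefore perturb the unknown \emph{output}. The matrix $(X^{-1}+UV^\top)^{-1}$ is computable from $X$ in near-quadratic time, and an approximate inverse of it becomes an approximate inverse of $X$ after one subtraction.

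\paragraph{Low-rank perturbations.}
Write $\M=\F_q^{n\times n}$ and $\GL_n=\GL_n(\F_q)$. We assume $n\ge16$, since smaller products can be computed directly. For $\nu\in\{1,2\}$, an \emph{$r$-perturbation} of $\M^\nu$ is a tuple $\Delta=(U_aV_a^\top)_{a\le\nu}$, with all $U_a,V_a\in\F_q^{n\times r}$ independent and uniform. Fix a nontrivial additive character $\psi$ of $\F_q$, and put $\chi_H(X)=\psi(\operatorname{tr}H^\top X)$. The next lemma goes back to Delsarte~\cite{Del78} and is used in both~\cite{Zam26} and~\cite{CMS26}.

\begin{lemma}\label{lem:walk}
For $f:\M^\nu\to[0,1]$, let $f^{(r)}(S)=\E_\Delta f(S+\Delta)$, where $\Delta$ is an $r$-perturbation. For uniform $S\in\M^\nu$ and every $\eta>0$,
\[
\Pr\bigl[\,|f^{(r)}(S)-\E f|>\eta\,\bigr]\le q^{-2r}/\eta^2 .
\]
\end{lemma}
\begin{proof}
For uniform vectors $u,v$ we have $\E\chi_H(uv^\top)=\Pr[Hv=0]=q^{-\rank H}$. The matrix $UV^\top$ is a sum of $r$ independent matrices $uv^\top$. Averaging over $\Delta$ thus multiplies each nontrivial character of $\M^\nu$ by a number in $[0,q^{-r}]$. By Parseval, $f^{(r)}$ has variance at most $q^{-2r}$, and Chebyshev's inequality applies.
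\end{proof}

\subsection{Multiplication from high-success inversion in one dimension}\label{sec:high}

\begin{proposition}\label{prop:high}
Suppose that $\mathcal J$ inverts a uniform element of $\GL_n$ with probability at least $7/8$. Then any two matrices in $\M$ can be multiplied with probability at least $2/3$, using $O(1)$ calls to $\mathcal J$ and $O(n^2)$ further operations.
\end{proposition}

\paragraph{Hua's identity.}
Let $A,B\in\M$ be independent and uniform. Let $\mathcal E$ be the event that $A$, $B$ and $C=B^{-1}-A$ are invertible. Lemma~\ref{lem:three} below shows that $\Pr[\mathcal E]\ge1/100$. On $\mathcal E$, the matrix
\[
D=A^{-1}+C^{-1}=A^{-1}(C+A)C^{-1}=A^{-1}B^{-1}C^{-1}
\]
is invertible, and $D^{-1}=CBA=A-ABA$. So inverting $A,B,C,D$ and doing some additions yields $ABA$.

For $G\in\GL_n$, the bijection $(A,B)\mapsto(GA,BG^{-1})$ preserves $\mathcal E$, sends $C$ to $GC$, and sends $D$ to $DG^{-1}$. Conditioned on $\mathcal E$, each of $A,B,C,D$ is therefore uniform in $\GL_n$. By a union bound, $\mathcal J$ inverts all four with conditional probability at least $1/2$. This gives a procedure $\mathcal H$ that computes $ABA$ on a uniform pair with probability at least $1/200$.

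\paragraph{Computing $ABA$ on most pairs.}
Given $(A,B)$, add a $13$-perturbation to get $(A',B')$. The difference $A'B'A'-ABA$ expands into seven products, each with a factor $U_aV_a^\top$, so it is computable in $O(n^2)$ operations. Subtracting it from $\mathcal H(A',B')$ gives a candidate for $ABA$. Generate $2400$ independent candidates, and return the first that passes Freivalds' test with $t=20$.

Apply Lemma~\ref{lem:walk} to the success probability of $\mathcal H$. For all but a $400^2\cdot2^{-26}$ fraction of pairs, each candidate is right with probability at least $1/400$. The failure probability on a uniform pair is thus at most
\[
400^2\cdot2^{-26}+e^{-6}+2400\cdot2^{-20}<0.01 .
\]

\paragraph{Reaching arbitrary products.}
Fix $X,Y\in\M$, sample independent uniform $R,S\in\M$, and set
\[
\Psi(S)=\sum_{a,b\in\{0,1\}}(-1)^{a+b}(R+aX+bY)\,S\,(R+aX+bY)=XSY+YSX .
\]
Then $\Psi(S+I)-\Psi(S)=XY+YX$ is a signed sum of eight values $ABA$, each at a uniform pair. We obtain it with error probability at most $0.08$. The majority of five runs errs with probability at most $\binom53 0.08^3<0.006$.

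Let $h=\lfloor n/2\rfloor$. For $h\times h$ matrices $F,F'$, take
\[
X=\begin{pmatrix}0&F\\0&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&0\\F'&0\end{pmatrix},
\]
with an extra zero row and column if $n$ is odd. The upper-left block of $XY+YX$ is $FF'$. Since $n\le3h$, a product in dimension $n$ splits into $27$ products in dimension $h$. As $27\cdot0.006<1/3$, Proposition~\ref{prop:high} follows once we prove the deferred estimate.

\begin{lemma}\label{lem:three}
For every $q$ and every $n\ge16$, we have $\Pr[\mathcal E]\ge1/100$.
\end{lemma}
\begin{proof}
Let $g$ be the indicator function of $\GL_n$. Its Fourier coefficients are real, because $g(-X)=g(X)$. The map $(A,B)\mapsto(A,C)$ is a bijection from $\mathcal E$ onto the pairs for which $A$, $C$ and $A+C$ are invertible. Hence, by Parseval,
\[
\Pr[\mathcal E]=\E_{A,C\in\M}[g(A)g(C)g(A+C)]=\sum_H\widehat g(H)^3\ge\frac1{64}-\max_{H\ne0}|\widehat g(H)| .
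\]
We have $\widehat g(GH)=\widehat g(H)$ for all $G\in\GL_n$, and the orbit of a nonzero $H$ has at least $q^n-1$ elements. Parseval now gives $|\widehat g(H)|\le(q^n-1)^{-1/2}<1/255$, which suffices.
\end{proof}

\subsection{Exact inversion from high agreement}\label{sec:code}

\begin{proposition}\label{prop:code}
Suppose that, for uniform $X\in\GL_n$, the matrix $\mathcal B(X)$ differs from $X^{-1}$ in at most $10^{-9}n^2$ entries in expectation. Then a uniform element of $\GL_n$ can be inverted with probability at least $7/8$, using $O(1)$ calls to $\mathcal B$ and $\tO(n^2)$ further operations.
\end{proposition}

We use the tensor square of a concatenated code~\cite{For66}. We give the construction to show that its constants do not depend on $q$.

\begin{lemma}\label{lem:code}
In time $\tO(n^2)$, and with probability at least $0.995$, one can construct
\begin{enumerate}[label=(\roman*),topsep=3pt,itemsep=2pt]
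\item linear circuits of size $\tO(n)$ for a matrix $G\in\F_q^{12n\times n}$ and for $G^\top$, and
\item a decoder that, in time $\tO(n^2)$, recovers any $W\in\M$ from any matrix that differs from $GWG^\top$ in at most $n^2/2500$ entries.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d\ge1$ be minimal with $q^d\ge3n$, and let $k=\lceil n/d\rceil$. If $d>1$ then $q<3n$, so a representation of $\F_{q^d}$ can be found in randomized polylogarithmic time. Sampling $O(n\log n)$ elements of this field yields $3k$ distinct ones. We allow these two steps a total failure probability of $0.004$.

Pad a vector in $\F_q^n$ with zeros and view it as $k$ elements of $\F_{q^d}$. Encode these with the Reed--Solomon code of length $3k$. Fast polynomial arithmetic gives an $\F_q$-linear encoding circuit of size $\tO(n)$, and corrects $k$ wrong symbols in time $\tO(n)$~\cite{GG13,Gao03}.

Next encode each symbol $x\in\F_q^d$ as $(x,Hx)$, for one uniform $H\in\F_q^{d\times d}$. We want this inner code to correct $t=\lfloor d/50\rfloor$ errors. For $t=0$ there is nothing to do. Otherwise $d\ge50$, and the number of words of weight at most $2t$ in $\F_q^{2d}$ is at most
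\[
2^{2d\,h_2(1/50)}\,q^{d/25}\le q^{d/3}\le q^{d-1}<3n,
\]
where $h_2(1/50)<0.142$ is the binary entropy. Each nonzero word is a codeword with probability at most $q^{-d}$. So the minimum distance exceeds $2t$, except with probability $q^{-2d/3}<0.001$. A sorted table of the syndromes of all words of weight at most $t$ then decodes a block in polylogarithmic time.

The resulting code has length $6kd\le6(n+d)\le12n$. Pad it with zeros to length $12n$, and let $G$ be its generator matrix. The transposition principle~\cite{BLS03} gives the circuit for $G^\top$. If a word has at most $n/50$ errors, then at most $n/d\le k$ blocks have more than $t$ errors, so the word is decoded correctly.

Finally, suppose that $GWG^\top$ is corrupted in at most $n^2/2500$ entries. At most $n/50$ columns contain more than $n/50$ errors. Decoding all columns therefore returns $WG^\top$ with at most $n/50$ wrong columns. Decoding the rows of this matrix returns $W$.
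\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:code}]
Construct $G$ independently of the input $X$, and split it into square blocks $G_1,\ldots,G_{12}$. Call $P\in\GL_n$ \emph{fast} if we can apply $P^{-\top}$ to a vector in time $\tO(n)$. We claim that each $G_a$ is a signed sum of $18$ fast matrices.

Partition the coordinates into three sets of size at most $n/2$, with coordinate projections $E_1,E_2,E_3$. For each pair $(s,t)$ choose a permutation matrix $\Pi$ that moves the $s$th set into the complement of the $t$th, so that $E_t\Pi E_s=0$. Then $Z=\Pi E_sG_aE_t$ satisfies $Z^2=0$, and
\[
E_sG_aE_t=\Pi^{-1}(I+Z)-\Pi^{-1}.
\]
The inverse transposes of the two terms are $\Pi^\top(I-Z^\top)$ and $\Pi^\top$, so both terms are fast. Summing over the nine pairs proves the claim.

Put $W=X^{-1}$. Each of the $144$ blocks $G_aWG_b^\top$ of $GWG^\top$ is a signed sum of $324$ matrices of the form
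\[
PWQ^\top=(Q^{-\top}XP^{-1})^{-1},\qquad P,Q\text{ fast}.
\]
The matrix $Q^{-\top}XP^{-1}$ is uniform in $\GL_n$ and is computable in time $\tO(n^2)$. Run $\mathcal B$ on all these matrices, form the signed sums, and decode. The expected number of wrong entries before decoding is at most $144\cdot324\cdot10^{-9}n^2$. By Markov's inequality, the number of wrong entries exceeds $n^2/2500$ with probability less than $0.12$. Including the construction of the code, we fail with probability at most $0.125$.
\end{proof}

\subsection{Amplification from any positive advantage}\label{sec:vote}

We first isolate the probabilistic part of the argument. In the following lemma, $\xi(S)$ stands for the error that the oracle makes at one fixed position.

\begin{lemma}[Plurality over perturbations]\label{lem:vote}
Let $\Omega\subseteq\M^\nu$ have density $\gamma\ge1/4$. For each $S\in\M^\nu$, let $\xi(S)$ be a random element of $\F_q\cup\{\bot\}$, equal to $\bot$ when $S\notin\Omega$. Put $\beta=\rho/q$ and $\alpha=\beta+\eps$. Suppose that $\alpha\le\rho$ and that, for uniform $S\in\Omega$,
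\[
\Pr[\xi(S)=0]\ge\alpha,\qquad \Pr[\xi(S)=e]\le\beta\quad\text{for all }e\in\F_q^\times .
\]
For $K\ge\kappa_q(\rho,\eps)$ and $0<\delta<1$, set
\[
r=2+\lceil\log_2(60K/\delta)\rceil,\qquad \Lambda=\log_2(6/\delta),\qquad N=\lceil150K\Lambda\rceil .
\]
Draw one uniform $S\in\Omega$, and then $N$ independent samples of $\xi(S+\Delta)$, each with a fresh $r$-perturbation. With probability at least $1-\delta$, zero occurs more often than any other field element.
\end{lemma}
\begin{proof}
Let $\lambda=\alpha/\beta\in(1,q]$, so that $\kappa=\ln q/(\eps\ln\lambda)$. Then $1/\eps\le K$. Also, since $\frac{\lambda\ln\lambda}{\lambda-1}\le1+\ln\lambda$,
\begin{equation}\label{eq:kappa}
\frac{\alpha}{\eps^2}=\kappa\,\frac{\lambda\ln\lambda}{(\lambda-1)\ln q}\le\kappa\,\frac{1+\ln q}{\ln q}\le\frac52K .
\end{equation}

For $e\in\F_q$, define $f_e(S)=\Pr[\xi(S)=e]$ on $\M^\nu$. Call $S$ \emph{typical} if $|f_e^{(r)}(S)-\E f_e|\le\gamma\eps/(4q)$ for every $e$. This tolerance is at least $1/(16qK)$. By Lemma~\ref{lem:walk} and a union bound, a uniform element of $\Omega$ is atypical with probability at most
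\[
4q\cdot q^{-2r}(16qK)^2=1024K^2q^{3-2r}\le\delta/3 .
\]

Fix a typical $S$. A sample equals zero with probability at least $\gamma(\alpha-\eps/8)$. It equals a given $e\ne0$ with probability at most $\gamma\beta'$, where $\beta'=\beta+\eps/(4q)$. We compare all counts with the threshold $a=N\gamma\bar\alpha$, where $\bar\alpha=(\alpha+\beta)/2$.

A binomial variable of mean at least $\mu>a$ is at most $a$ with probability at most $e^{-(\mu-a)^2/(2\mu)}$. For the count of zero, \eqref{eq:kappa} shows that the exponent is at least
\[
\frac{N\gamma(3\eps/8)^2}{2\alpha}\ge\frac{9N}{1280K}\ge\Lambda .
\]
So this count exceeds $a$, except with probability $e^{-\Lambda}\le\delta/6$.

A binomial variable of mean at most $\mu<a$ reaches $a$ with probability at most
\[
e^{-(a\ln(a/\mu)-a+\mu)}\le e^{-\frac12(a-\mu)\ln(a/\mu)},
\]
where we used $\ln x\ge2(x-1)/(x+1)$ for $x\ge1$. We take $\mu=N\gamma\beta'$. We have $\bar\alpha-\beta'\ge3\eps/8$ and $\bar\alpha\ge\beta\lambda^{1/2}$. Moreover, $\lambda\le q$ gives
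\[
\frac{\beta'}\beta=1+\frac{\lambda-1}{4q}\le1+\frac{1-1/\lambda}4\le1+\frac{\ln\lambda}4\le\lambda^{1/4}.
\]
The exponent is therefore at least
\[
\frac12\cdot\frac N4\cdot\frac{3\eps}8\cdot\frac{\ln\lambda}4=\frac{3N\ln q}{256\kappa}\ge\Lambda\ln q .
\]
Hence some nonzero element reaches the threshold with probability at most $q^{1-\Lambda}\le2^{1-\Lambda}=\delta/3$. The three failure probabilities sum to less than $\delta$.
\end{proof}

\begin{proposition}\label{prop:vote}
Given a $(\rho,\eps)$-inverter $\Inv$ and $K\ge\kappa_q(\rho,\eps)$, there is an algorithm $\mathcal B$ that satisfies the hypothesis of Proposition~\ref{prop:code} and uses $O(K)$ calls to $\Inv$ and $\tO(Kn^2)$ further operations.
\end{proposition}
\begin{proof}
We first make the errors symmetric. On input $Y$, choose a uniform $c\in\F_q^\times$ and uniform cyclic shift matrices $\Pi,\Pi'$, all independent. Put $Y'=c\Pi Y\Pi'$ and
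\[
\Inv'(Y)=c\,\Pi'\,\Inv(Y')\,\Pi .
\]
Here the shifts only rearrange entries, and scaling or translating $\bot$ leaves it unchanged. Since $Y^{-1}=c\Pi'(Y')^{-1}\Pi$, we have
\[
\Inv'(Y)-Y^{-1}=c\,\Pi'\bigl(\Inv(Y')-(Y')^{-1}\bigr)\Pi .
\]
For uniform $Y\in\GL_n$, the matrix $Y'$ is uniform and independent of $(c,\Pi,\Pi')$. Hence, at each fixed position, the error of $\Inv'$ is zero with probability at least $\alpha=\rho/q+\eps$, and all nonzero errors are equally likely. Each of them has probability at most $(\rho-\alpha)/(q-1)\le\rho/q$. Note that $\alpha\le\rho$ holds by the definition of an inverter.

Let $X\in\GL_n$ be the input, and write $W=X^{-1}$. Take $r$ and $N$ from Lemma~\ref{lem:vote} with $\delta=10^{-9}$. To cast one vote, sample uniform $U,V\in\F_q^{n\times r}$. By the Woodbury identity~\cite{Woo50}, $W+UV^\top$ is invertible exactly when $I_r+V^\top XU$ is, and in that case
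\[
Y:=(W+UV^\top)^{-1}=X-XU(I_r+V^\top XU)^{-1}V^\top X .
\]
The right-hand side does not involve $W$, and it costs $O(n^2r+nr^2+r^3)$ operations. The vote is the matrix $\Inv'(Y)-UV^\top$. If $I_r+V^\top XU$ is singular, the vote is $\bot$ everywhere. The algorithm $\mathcal B$ casts $N=O(K)$ votes. At each position it sorts them and returns a most frequent field element.

Fix a position $(i,j)$, and define $\xi(S)=\Inv'(S^{-1})_{ij}-S_{ij}$ for $S\in\Omega=\GL_n$. The $(i,j)$ entry of a vote equals $W_{ij}+\xi(W+UV^\top)$. When $X$ is uniform in $\GL_n$, so is $W$. Lemma~\ref{lem:vote} then shows that $\mathcal B(X)_{ij}\ne W_{ij}$ with probability at most $10^{-9}$. Summing over the positions finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:vote} builds $\mathcal B$ from $O(K)$ calls to $\Inv$. Proposition~\ref{prop:code} builds $\mathcal J$ from $O(1)$ calls to $\mathcal B$. Proposition~\ref{prop:high} multiplies using $O(1)$ calls to $\mathcal J$. All remaining work amounts to $\tO(Kn^2)$ operations.
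\end{proof}

\subsection{Consequences and the number of calls}

\paragraph{Inverters that rarely give wrong entries.}
Call an inverter \emph{$\eta$-reliable} if, on a uniform input and at a uniform position, it is correct with probability at least $\eta$ and returns a wrong field element with probability at most $\eta/4$.

\begin{corollary}\label{cor:reliable}
Theorem~\ref{thm:main} applies to an $\eta$-reliable inverter with $K=4/\eta$. An algorithm that returns the exact inverse with probability at least $\eta$ can be made $\eta$-reliable using $O(n^2\log(4/\eta))$ extra operations.
\end{corollary}
\begin{proof}
Let $p\ge\eta$ be the probability of a correct entry. The algorithm is a $(\rho,\eps)$-inverter with $\rho=5p/4$ and $\eps=p-\rho/q\ge3p/8$. Thus
\[
\kappa\le\frac8{3p}\cdot\frac{\ln q}{\ln(4q/5)}\le\frac4\eta .
\]
For the second statement, run Freivalds' test with error at most $\eta/4$, and abstain everywhere if it rejects.
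\end{proof}

\paragraph{Approximate multiplication.}
Define a $(\rho,\eps)$-multiplier in the same way as an inverter, with a uniform pair $(A,B)\in\M^2$ as input and $AB$ as the correct answer.

\begin{proposition}\label{prop:mult}
Theorem~\ref{thm:main} also holds with a $(\rho,\eps)$-multiplier $\Mult$ in place of $\Inv$.
\end{proposition}
\begin{proof}
With $c,\Pi,\Pi'$ as above, put $\Mult'(A,B)=c^{-1}\Pi^{-1}\Mult(c\Pi A,B\Pi')(\Pi')^{-1}$. The symmetry argument of Proposition~\ref{prop:vote} shows that $\xi(A,B)=\Mult'(A,B)_{ij}-(AB)_{ij}$ satisfies Lemma~\ref{lem:vote} with $\Omega=\M^2$. Use the votes
\[
\Mult'(A+\Delta_1,B+\Delta_2)-A\Delta_2-\Delta_1B-\Delta_1\Delta_2 ,
\]
each of which costs one call and $\tO(n^2)$ operations. On a uniform pair, the plurality of $O(K)$ votes has at most $10^{-9}n^2$ wrong entries in expectation. The identity $AB=(A+R)(B+S)-(A+R)S-R(B+S)+RS$ of~\cite{BLR93}, with uniform $R,S$, extends this to every pair with four times as many errors. Apply it to the $144$ pairs $(G_aA,BG_b^\top)$, and decode $G(AB)G^\top$ by Lemma~\ref{lem:code}. The failure probability is at most $0.005+144\cdot4\cdot2500\cdot10^{-9}<1/3$.
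\end{proof}

\paragraph{Why $\kappa$ calls.}
An unconditional lower bound on the number of calls would rule out all near-quadratic algorithms for multiplication. We show instead that a reduction with $o(\kappa)$ calls learns almost nothing from its oracle. Without the oracle, it would still output the product with probability $q^{-o(n^2)}$, whereas a blind guess succeeds with probability $q^{-n^2}$.

\begin{proposition}\label{prop:tight}
Let $0<\eps\le1-1/q$ and $\kappa=\kappa_q(1,\eps)$. Suppose that a reduction makes at most $N$ calls in dimension $n$, and multiplies with probability at least $2/3$ given any $(1,\eps)$-inverter. If every oracle answer is replaced by a fresh uniform matrix, then on every input the reduction outputs the product with probability at least $\frac13q^{-5Nn^2/\kappa}$.
\end{proposition}
\begin{proof}
Put $\beta=1/q$ and $\alpha=\beta+\eps$. Consider the inverter whose entries are independently correct with probability $\alpha$, and otherwise uniform among the wrong values. On singular inputs, let it answer uniformly. The Kullback--Leibler divergence of one entry from the uniform distribution is at most
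\[
\alpha\ln\frac\alpha\beta+(1-\alpha)\ln\frac{1-\alpha}{1-\beta}
\le\bigl(\eps\ln(1+q\eps)+\eps\bigr)+\bigl(-\eps+2\eps^2\bigr)\le\frac{3\ln q}\kappa .
\]
Here we used $\ln(1+x)\le x$, and then $\eps\le\ln(1+q\eps)$. By the chain rule, the executions with this oracle and with uniform answers have divergence at most $3Nn^2\ln q/\kappa$. If the second execution succeeds with probability $p$, data processing bounds that divergence below by $\frac23\ln(1/p)-\ln2$. Rearranging gives the claim.
\end{proof}

\section{Unconditional reductions for rank errors and LU factorization}\label{sec:recursive}

In both parts of Theorem~\ref{thm:recursive}, turning the oracle's answer into entries of the inverse takes worst-case linear algebra in a smaller dimension. We supply it by recursion. Recursion on the dimension is an established tool in program checking~\cite{BLR93,GGHKR08}. Here it preserves the exponent, because shrinking the dimension by a factor $\delta$ creates only $O(\delta^{-2})$ subproblems.

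\subsection{Inverters with access to smaller instances}

A \emph{$k$-operation} is either a product of two $k\times k$ matrices or the computation of a generalized inverse of one. A generalized inverse of $M$ is any $Z$ with $MZM=M$, and it equals $M^{-1}$ when $M$ is invertible. We use the following form of the reduction of Ibarra, Moran and Hui~\cite{IMH82}. For each $\tau>2$ there is $c_\tau\ge1$ such that, if products in every dimension $m\le k$ are computed without error in expected time $\mu m^\tau$ for some $\mu\ge1$, then a $k$-operation takes expected time at most $c_\tau\mu k^\tau$.

\begin{lemma}\label{lem:boot}
For each $\tau>2$ there is $c>0$ with the following property. Let $K,t\ge1$ and $0<\delta<1$ be constants with $Kt\delta^\tau\le c$. Suppose that in every sufficiently large dimension $m$ we have an inverter with $\kappa\le K$ that runs in time $O(m^\tau)$, apart from at most $t$ calls to $k$-operations with $k\le\delta m$. Then $n\times n$ matrices can be multiplied with high probability in time $\tO(n^\tau)$.
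\end{lemma}
\begin{proof}
Let $C_0K$ bound the number of calls in Theorem~\ref{thm:main}, and put $c=1/(3C_0c_\tau)$. Assume for now that a claimed product in dimension $m\le n$ can be checked without error in time $O(m^2\log n)$. Below a constant dimension, multiply directly. In a larger dimension, run the reduction of Theorem~\ref{thm:main}, performing the $k$-operations recursively, and repeat until the result passes the check.

We show by induction on $m$ that the expected time is at most $\mu m^\tau$, for some $\mu=O(\log n)$. One round has expected cost at most
\[
C_1m^\tau\log n+C_0Kt\cdot c_\tau\mu(\delta m)^\tau\le(C_1\log n+\mu/3)\,m^\tau ,
\]
where the constant $C_1$ does not depend on $m$, $n$ or $\mu$. The rounds are independent, and their expected number is at most $3/2$. By Wald's identity, the induction step holds as soon as $\mu\ge3C_1\log n$. Increasing $\mu$ by a constant covers the base case.

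Now stop the algorithm after $10\mu n^\tau$ steps, and implement each check by Freivalds' test with error at most $n^{-\tau-1}$. The real and ideal executions agree until some check errs, which happens with probability $o(1)$. The ideal execution finishes in time with probability at least $0.9$. Repetition gives high probability.
\end{proof}

Worst-case inversion and LU factorization reduce to multiplication with the same exponent~\cite{BH74,IMH82}. For Theorem~\ref{thm:recursive} it therefore suffices to verify the hypothesis of Lemma~\ref{lem:boot}.

\subsection{Correcting errors of linear rank}

\begin{proof}[Proof of Theorem~\ref{thm:recursive}(i)]
Let $\sigma<1/2$, and put $s=\lfloor\sigma m\rfloor$ and $k=2s$. Suppose that $\rank(J-Y^{-1})\le s$. We recover $Y^{-1}$ with probability at least $1/256$.

First we make $J$ invertible. Put $J'=J+P_0Q_0$, for uniform $P_0\in\F_q^{m\times s}$ and $Q_0\in\F_q^{s\times m}$. Since $\dim\ker J\le s$, the map $Q_0$ is injective on $\ker J$ with probability at least $1/4$. Fix such a $Q_0$. On $\ker Q_0$, the map $J'$ equals $J$ and is injective. On a complement of $\ker Q_0$, it is a uniformly random linear map. So $J'$ is invertible with conditional probability at least $1/4$.

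Next we factor $F=I-YJ'=Y(Y^{-1}-J')$, which has rank at most $k$, without forming it. Sample uniform $P\in\F_q^{m\times k}$ and $Q\in\F_q^{k\times m}$. Compute
\[
FP=P-Y(J'P),\qquad QF=Q-(QY)J',
\]
and a generalized inverse $Z$ of $QFP$. For the analysis, write $F=F_1F_2$, where $F_1$ has full column rank and $F_2$ has full row rank. With probability at least $1/16$, the matrix $QF_1$ has full column rank and $F_2P$ has full row rank. In that case we may cancel them from $(QFP)Z(QFP)=QFP$, which leaves $F_2PZQF_1=I$. Hence $F=UV$, where $U=(FP)Z$ and $V=QF$.

Now $YJ'=I-UV$ is invertible, so the Woodbury identity gives
\[
Y^{-1}=J'(I-UV)^{-1}=J'+(J'U)(I_k-VU)^{-1}V .
\]

The procedure uses two generalized inverses in dimension $k$, and $O(1)$ products in which one of the three dimensions is at most $k$. Each product splits into at most $\lceil m/k\rceil^2$ products in dimension $k$. In total there are $t=O(\sigma^{-2})$ calls to $k$-operations. The procedure inverts a uniform $Y$ with probability at least $\eps/256$, so Corollary~\ref{cor:reliable} allows $K=1024/\eps$. With $\delta=2\sigma$ we get $Kt\delta^\tau=O_\tau(\sigma^{\tau-2}/\eps)$. Lemma~\ref{lem:boot} applies once $\sigma$ is small enough in terms of $\tau$ and $\eps$.
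\end{proof}

\subsection{LU factorization as partial inversion}

A factorization reveals a small submatrix of the inverse at low cost. The pivoting decides which submatrix this is. That causes no difficulty, since an inverter may abstain on any set of positions.

\begin{proof}[Proof of Theorem~\ref{thm:recursive}(ii)]
Fix $0<\delta<1$, and put $k=\lfloor\delta m\rfloor$ and $\eta=\eps\delta^2/4$. Given $Y$, ask for a factorization $Y=\Pi LU\Pi'$. Check the shapes of the factors, and check the product by Freivalds' test with error at most $\eta/4$. If a check fails, abstain everywhere.

Let $L_0,U_0$ be the bottom-right $k\times k$ blocks of $L,U$. If the factorization is correct, then $L$ and $U$ are invertible, and
\[
U^{-1}L^{-1}=\begin{pmatrix}*&*\\0&U_0^{-1}\end{pmatrix}\begin{pmatrix}*&0\\ *&L_0^{-1}\end{pmatrix}
=\begin{pmatrix}*&*\\ *&(L_0U_0)^{-1}\end{pmatrix}.
\]
Since $Y^{-1}=(\Pi')^{-1}U^{-1}L^{-1}\Pi^{-1}$, two $k$-operations give $k^2$ entries of $Y^{-1}$ at known positions. Output these entries and abstain elsewhere.

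For large $m$ we have $k\ge\delta m/2$, so this inverter is $\eta$-reliable. By Corollary~\ref{cor:reliable} we may take $K=16/(\eps\delta^2)$, and we have $t=2$. Then $Kt\delta^\tau=32\delta^{\tau-2}/\eps$, and Lemma~\ref{lem:boot} applies for small $\delta$.
\end{proof}

\section{Amortized reductions for linear systems, rank and determinant}\label{sec:batch}

The conditional reductions of~\cite{VZ26,Zam26} multiply the input by random masks, and need a trapdoor to do so quickly. These masks do not depend on the input. A whole batch can therefore share truly uniform masks, and applying one to the batch is a single, very rectangular product. This observation is what we add in this section. The statistical tests for rank and determinant are Zamir's.

Throughout the section $q,\eps,b,\theta$ are fixed, and $m=\lceil n^b\rceil$.

\subsection{Sharing a uniform mask}

Let $\omega(1,1,k)$ be the exponent of multiplying an $n\times n$ matrix by an $n\times n^k$ matrix. Lotti and Romani~\cite{LR83} proved that $\omega(1,1,k)-k\to1$ as $k\to\infty$. This classical result already gives the conclusion of Theorem~\ref{thm:batch} for every $\theta>0$ and all sufficiently large $b$. For the stated tradeoff we use the bound
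\begin{equation}\label{eq:rect}
\omega(1,1,k)\le1+k+\frac1{4k}\qquad(k\ge1),
\end{equation}
which is proved over every field in~\cite[Theorem~1.2]{ABZ26}, following~\cite{Ope26,Uzn26}.

\begin{lemma}\label{lem:share}
Each of the following tasks takes time $\tO(mn^{2+\theta})$:
\begin{enumerate}[label=(\roman*),topsep=3pt,itemsep=2pt]
\item computing $LA_1R,\ldots,LA_mR$ from $L,R,A_1,\ldots,A_m\in\M$;
\item sampling a uniform element of $\GL_n$ together with its determinant, with an inverse-polynomial probability of reporting failure.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:rect}, the product $L\,[A_1\mid\cdots\mid A_m]$ has exponent at most $2+b+1/(4b+4)<2+b+\theta$. Multiplication by $R$ is the same computation after transposing. For (ii), use rejection sampling with $O(\log n)$ attempts. Each determinant fits within the time bound, because $\omega(1,1,1)\le\omega(1,1,1+b)$.
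\end{proof}

Each reduction below uses polylogarithmically many independent masks. For any one instance, the samples have the same joint distribution as if that instance were alone. We make its error probability smaller than $m^{-1}n^{-10}$ and take a union bound over the batch, so dependence between instances does no harm.

\subsection{The three reductions}

\paragraph{Linear systems.}
Let $Ax=y$ be an instance with $A$ invertible. Take a shared uniform $R\in\GL_n$, and independent uniform $z\in\F_q^n$, $c\in\F_q^\times$ and cyclic shift $\Pi$. Ask $\mathcal A$ to solve the system
\[
\bigl(RA\Pi^{-1},\ cR(y+Az)\bigr),
\]
whose solution is $c\Pi(x+z)$. This system is uniform and independent of $(c,\Pi)$. If the answer is $w$, vote for $c^{-1}\Pi^{-1}w-z$. At each coordinate, the vote agrees with $x$ with probability at least $1/q+\eps$. All wrong values are equally likely, so each has probability at most $1/q$. By Hoeffding's inequality, the coordinatewise plurality of $O(\log n)$ votes is $x$ with high probability.

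\paragraph{Invertibility and rank.}
Let $\pi_j$ be the probability that a uniform matrix has rank $n-j$. For a function $f$ on $\M$ whose values are vectors with entries in $[0,1]$, let $v_j$ be its mean over the matrices of rank $n-j$. Put $D_j=\operatorname{diag}(I_{n-j},0_j)$ and $J=\lceil\log_q(100/\eps)\rceil$, and let $P,Q,S\in\GL_n$ be independent and uniform. If $A$ is invertible, then $\E f(PD_jQAS)=v_j$ for all $j$. Zamir~\cite[Lemma~3.4]{Zam26} proves that, if $n>J$ and
\begin{equation}\label{eq:profile}
\sum_{j\ge1}\pi_j\|v_j-v_0\|_\infty\ge\eps ,
\end{equation}
then every singular $A$ satisfies $\|\E f(PD_jQAS)-v_j\|_\infty>\eps/100$ for some $0\le j\le J$.

Take $f(X)$ to be the output distribution of $\mathcal A$ on $X$, and let $a_j$ be the correct answer at rank $n-j$. The success probability of $\mathcal A$ is $\sum_j\pi_jv_j(a_j)$. The sum $\sum_j\pi_jv_0(a_j)$ is the success probability of a predictor that ignores its input, so it is smaller by at least $\eps$. Subtracting gives~\eqref{eq:profile}.

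Add the identity matrix to the batch. For every instance $A$ and every $j\le J$, estimate $\E f(PD_jQAS)$ to within $\eps/1000$ in each coordinate, using $O(\log n)$ shared pairs of masks $(PD_jQ,S)$. Declare $A$ singular if one of its estimates differs from the corresponding estimate for the identity by more than $\eps/200$. This decides invertibility for the whole batch.

By~\cite[Proposition~3.3]{Zam26}, the rank of any $n\times n$ matrix can be found with high probability from $O(\log^2n)$ worst-case invertibility tests in dimension $2n$ and $\tO(n^2)$ further operations. Run this procedure on all instances in parallel. Each round of tests forms one batch, padded by a constant factor to account for the larger dimension.

\paragraph{Determinant.}
For uniform $R\in\GL_n$, let $P_A$ be the distribution of $\mathcal A(RA)/\det R$. Write $P=P_I$, so that $P(1)\ge1/\ell+\eps$. Let $dP$ denote the distribution $P$ scaled by $d\in\F_q^\times$. By~\cite[Lemma~4.1]{Zam26}, we have $P_A=(\det A)P$ if $A$ is invertible, and $P_A(z)\le1/(q-1)$ for all $z\ne0$ if $A$ is singular.

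For $a\in\F_q^\times\setminus\{1\}$, the elements $1,a,\ldots,a^{\ell-1}$ are distinct, so one of them has mass at most $1/\ell$ under $P$. Two consecutive ones then have masses that differ by at least $\eps/\ell$. It follows that $\|dP-d'P\|_\infty\ge\eps/\ell$ whenever $d\ne d'$. If $A$ is singular, comparing masses at $d$ gives $\|P_A-dP\|_\infty\ge\eps$ for every $d\in\F_q^\times$.

Using $O(\log n)$ shared masks, compute estimates $\widehat P$ and $\widehat P_A$ with error at most $\eps/(8\ell)$. Output a $d\in\F_q^\times$ with $\|\widehat P_A-d\widehat P\|_\infty\le\eps/(2\ell)$, or zero if there is none. The separations above show that the output is $\det A$.

\begin{proof}[Proof of Theorem~\ref{thm:batch}]
Each of the three reductions makes polylogarithmically many oracle calls per instance, in dimension at most $2n$. It invokes Lemma~\ref{lem:share} polylogarithmically many times for the whole batch, and does $\tO(n^2)$ other work per instance. Dividing the total cost by $m$ gives the stated bound.
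\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

For entrywise errors in inversion, Theorem~\ref{thm:main} attains the optimal threshold, with a number of calls that is tight in the sense of Proposition~\ref{prop:tight}. Two directions remain open.

\paragraph{A single instance of the remaining problems.}
As $b\to0$, the overhead in Theorem~\ref{thm:batch} approaches the cost of a full matrix product. The method of Section~\ref{sec:recursive} does not close this gap. It needs each call to reveal a constant fraction of the inverse, whereas a linear system reveals one column and a determinant is a single field element. Unconditional reductions for one instance of these problems are still unknown.

\paragraph{Larger and mixed errors.}
Our proof of Theorem~\ref{thm:recursive}(i) tolerates rank $\sigma n$ with $\sigma=\Omega_\tau(\eps^{1/(\tau-2)})$. Can $\sigma$ be made an absolute constant? We also do not handle an error that is the sum of a sparse matrix and a low-rank matrix. Such sums can be pseudorandom under the Learning Parity with Noise assumption~\cite{VZ26}. This suggests an obstacle to black-box correction, although we have not proved one.

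\end{document}
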